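\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\khor}{\mathring{\mathfrak{k}}}
\newcommand{\phor}{\mathring{\mathfrak{p}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Characters and bi-invariant distance for involutory subgroups of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
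\maketitle

\begin{abstract}
We ask how much of the analysis on a compact group survives for the `maximal compact' subgroups of split real Kac--Moody groups. We prove that $K(E_n)$ is character rigid for $n\geq10$: every continuous positive definite class function on its spin cover comes from the compact spin-$\frac12$ quotient, which is $\Spin(32)$ for $E_{10}$. Equivalently, every representation of the Lie algebra by skew-adjoint operators, bounded or not, affiliated with a finite von Neumann algebra factors through that quotient. No other symmetrisable Cartan matrix of infinite type has such a finite-dimensional quotient. The proof rests on a classification of the characters of $K(E_9)$. We also show that the distance defined by the invariant bilinear form vanishes identically in every indefinite type.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

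Let $\mf g$ be a split real Kac--Moody algebra with symmetrisable Cartan matrix $A$, and let $\mf k=\mf k(A)$ be the fixed point algebra of its Cartan--Chevalley involution. The invariant form of $\mf g$ is definite on $\mf k$, so $\mf k$ and its group $K(A)$ are called maximal compact. For $A=E_{10}$ and $E_{11}$ they are the candidate R symmetries of maximal supergravity. Analysis on a compact group rests on its characters and on its bi-invariant distance. We determine what becomes of these two structures.

Most work on $\mf k$ concerns finite-dimensional representations. The spin-$\frac12$ representation comes from supergravity \cite{DKN,dBHP} and was generalised in \cite{HKL}. For $E_n$ its image is a compact semisimple Lie algebra $\mf s_n$, with $\mf s_{10}=\mf{so}(32)$ and $\mf s_{11}=\mf{su}(32)$ \cite{HK}. Higher spin representations were found in \cite{KN} and analysed in \cite{KNV,LK}. Kleinschmidt, K\"ohl, Lautenbacher and Nicolai \cite{KKLN} gave a systematic construction in affine type. They proposed to approach the indefinite groups through limits of finite-dimensional ones, and they showed in affine type that the Hilbert completion of $\mf k$ is not a Lie algebra.

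Limits of finite-dimensional unitary representations, taken with their normalised traces, are described by \emph{characters}. These are the positive definite class functions $\chi$ with $\chi(1)=1$. We call a character continuous if it is continuous on the circle subgroup of each simple root. The infinitesimal notion is that of a \emph{tracial representation}: a homomorphism from $\mf k$ to the skew-adjoint operators affiliated with a von Neumann algebra that has a faithful normal tracial state. The algebra may be of type $\mathrm{II}_1$, and the operators need not be bounded or have any finite moments. We write $\Spin(E_n)$ for the double cover of $K(E_n)$ constructed in \cite{GHKW}, and $S_n$ for the simply connected group with Lie algebra $\mf s_n$.

We prove three theorems.

\begin{main}\label{thm:A}
Let $A$ be indecomposable and symmetrisable.
\begin{enumerate}
\item[(i)] If $A=E_n$ with $n\geq10$, then every tracial representation of $\mf k$ factors through $\mf s_n$. The continuous characters of $\Spin(E_n)$ are exactly the pull-backs of the functions
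\[
\sum_\lambda c_\lambda\,\frac{\chi_\lambda}{\chi_\lambda(1)},\qquad c_\lambda\geq0,\quad \sum_\lambda c_\lambda=1,
\]
where $\chi_\lambda$ runs through the irreducible characters of the compact group $S_n$.
\item[(ii)] If $A$ is neither of finite type nor one of these matrices, then the common kernel of the tracial representations has infinite codimension in $\mf k$.
\end{enumerate}
\end{main}

In particular $E_{10}$ is the only symmetrisable hyperbolic matrix whose tracial representations factor through one finite-dimensional quotient. The affine case behaves differently.

\begin{main}\label{thm:B}
Every tracial representation of $\mf k(E_9)$ is a direct sum of representations by bounded operators. The extreme continuous characters of $\Spin(E_9)$ are the normalised traces of the finite tensor products of irreducible evaluation representations at distinct points $t=e^{\ii\vartheta}$, $0\leq\vartheta\leq\pi$. In particular none of them is of type $\mathrm{II}_1$.
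\end{main}

The invariant form defines a bi-invariant Riemannian metric on $K(A)$. For loop groups its distance is bounded below by the $L^2$-distance of loops. In indefinite type it collapses completely.

\begin{main}\label{thm:C}
Let $A$ be indecomposable, symmetrisable and of indefinite type. Any two elements of $K(A)$ are joined by paths of arbitrarily small length.
\end{main}

Thus the metric completion of $K(E_{10})$, which is the group analogue of the Hilbert completion in \cite[app.~B]{KKLN}, is a single point.

The study of characters of infinite groups goes back to Thoma \cite{Thoma}, and theorem~\ref{thm:A} is a rigidity statement of the kind proved by Bekka for $SL_n(\mathbb Z)$ \cite{Bekka}. The closest results to theorem~\ref{thm:B} that we know are the classification of norm continuous representations of section algebras \cite{JN} and Solecki's description of the representations of groups of circle-valued functions \cite{Solecki}. Both start from a topology on the currents. Here the currents are polynomials, and their continuity has to be deduced from the trace. Vanishing distances are known for diffeomorphism groups \cite{EP,MM}. Theorem~\ref{thm:A} says nothing about unitary representations without a trace, such as restrictions of highest weight modules, and part (ii) does not classify the characters of the remaining types.

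Section~\ref{sec:prelim} fixes notation. In section~\ref{sec:currents} we extend a tracial representation of $\mf k(E_9)$ to piecewise continuous currents and cut it into bounded pieces. Section~\ref{sec:basic} completes the proof of theorem~\ref{thm:B} and studies quotients of the basic representation. The two parts of theorem~\ref{thm:A} are proved in sections~\ref{sec:En} and~\ref{sec:other}. Section~\ref{sec:dist} proves theorem~\ref{thm:C} and is independent of sections~\ref{sec:currents}--\ref{sec:other}.

\section{Involutory subalgebras and tracial representations}\label{sec:prelim}

\subsection{Generators and the spin-$\frac12$ quotient}

We follow \cite{Kac}. The Chevalley generators satisfy $[h_i,e_j]=a_{ij}e_j$, and the involution is $\omega(e_i)=-f_i$. By \cite{Berman,HKL}, the algebra $\mf k$ is presented by the generators $x_i=e_i-f_i$ and the relations
\begin{equation}\label{eq:berman}
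P_{|a_{ij}|}(\ad\,x_i)\,x_j=0\quad(i\neq j),\qquad P_m(T)=\prod_{r=0}^m\big(T-\ii(m-2r)\big).
\end{equation}
The group $K(A)$ is generated by the circles $\exp\RR x_i$, and its adjoint action preserves every ideal of $\mf k$. Put $\mf k_\alpha=\mf k\cap(\mf g_\alpha\oplus\mf g_{-\alpha})$. Then $\exp(\frac\pi2x_i)$ maps $\mf k_\alpha$ to $\mf k_{s_i\alpha}$. If $A$ is simply laced and $\alpha,\beta$ are real roots, then
\begin{equation}\label{eq:rule}
[\mf k_\alpha,\mf k_\beta]=0\ \text{ if }(\alpha|\beta)=0,\qquad
[\mf k_\alpha,\mf k_\beta]=\mf k_{\alpha\pm\beta}\ \text{ if }(\alpha|\beta)=\mp1.
\end{equation}

For a finite graph $\Gamma$ let $\mathcal C(\Gamma)$ be the real algebra with one generator $\gamma_a$ for each vertex, where $\gamma_a^2=-1$ and two generators anticommute if they are adjacent and commute otherwise. The ordered monomials form a basis. We declare it orthonormal, so that the $\gamma_a$ act by skew-symmetric matrices. The spin-$\frac12$ representation is $x_i\mapsto\frac12\gamma_i$, and $\mf s_n$ is its image for $\Gamma=E_n$.

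We label $E_n$ as in \cite{KKLN}: the nodes $9-n,\dots,-1,0,1,\dots,7$ form a chain and node $8$ is attached to node $5$. The nodes $0,\dots,8$ give $\mf k_9=\mf k(E_9)$. Let $\mf e_8=\khor\oplus\phor$ with $\khor=\mf{so}(16)$. With $s=t+t^{-1}$ the loop realisation is
\[
\mf k_9=\big(\khor\otimes\RR[s]\big)\oplus\big(\phor\otimes(t-t^{-1})\RR[s]\big).
\]
Let $\mf i$ be the ideal of loops vanishing at $t=\pm1$, so that $\mf k_9/\mf i=\mf{so}(16)\oplus\mf{so}(16)$. This is the Dirac ideal of \cite{KNP}. Fix a coroot $h$ of $\mf e_8$ and put
\[
y=h\otimes(t-t^{-1})\in\mf k_\delta .
\]
Since $\phor$ is an irreducible $\khor$-module and $[\phor,\phor]=\khor$, the element $y$ generates $\mf i$ as an ideal of $\mf k_9$.

\subsection{Affiliated operators}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The closed densely defined operators affiliated with $M$ form a $*$-algebra $\tM$. It is a complete topological algebra for convergence in measure \cite{Nelson}, and this topology is given by
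\[
d(a)=\inf\{\varepsilon>0:\tau(1_{(\varepsilon,\infty)}(|a|))\leq\varepsilon\}.
\]
A subset of $\tM$ is \emph{tight} if $\tau(1_{(R,\infty)}(|a|))\to0$ uniformly on it as $R\to\infty$. Finite sums and closures of tight sets are tight. A linear map from a normed space to $\tM$ is continuous if and only if it maps the unit ball to a tight set. The following facts are standard; compare \cite{AM}.

\begin{lem}\label{lem:aff}
\begin{enumerate}
\item[(i)] Let $a,b\in\tM$ with $a$ skew-adjoint and $[a,b]=\ii kb$, $k\in\RR$. Then $\phi(a)b=b\,\phi(a+\ii k)$ for every bounded Borel function $\phi$.
\item[(ii)] A tracial representation of a compact semisimple Lie algebra is a direct sum of finite-dimensional irreducible ones. Its isotypic projections $p_\lambda$ lie in $M$ and commute with every element of $\tM$ that commutes with the representation.
\end{enumerate}
\end{lem}

\begin{proof}
The identity in (i) holds for resolvents. It persists under sums, products and bounded pointwise limits, because such limits converge in measure. For (ii), part (i) shows that the spectral projections of the Casimir operator commute with the representation. On each projection belonging to a bounded interval the representation is bounded, so it integrates to the compact group. The last assertion follows from (i) with $k=0$.
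\end{proof}

Since $\ad\,x_i$ is locally finite and semisimple with imaginary eigenvalues, part (i) gives
\begin{equation}\label{eq:conj}
e^{r\rho(x_i)}\rho(X)e^{-r\rho(x_i)}=\rho(e^{r\,\ad\,x_i}X)
\end{equation}
for every tracial representation $\rho$.

By \cite[thm.~A]{GHKW}, $\Spin(E_n)$ is the universal group generated by circles $G_i$ subject to the relations in the rank two groups $G_{ij}$. These are $\Spin(3)$ for an edge and $(\Spin(2)\times\Spin(2))/\langle(-1,-1)\rangle$ otherwise. A homomorphism from $\mf k$ to the Lie algebra of a compact group therefore integrates to $\Spin(E_n)$. In particular there is a surjection $\Spin(E_n)\to S_n$.

\begin{lem}\label{lem:char}
Let $\chi$ be a continuous character of $\Spin(E_n)$. There are a tracial representation $\rho$ generating $M$ and a homomorphism $U$ into the unitary group of $M$ with $\chi=\tau\circ U$ and $U(\exp rx_i)=e^{r\rho(x_i)}$. If $\chi$ is extreme, then $M$ is a factor.
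\end{lem}

\begin{proof}
The GNS construction gives $(M,\tau,U)$, and $M$ is a factor when $\chi$ is extreme. The map $U$ is strongly continuous on each $G_i$. It is so on $G_{ij}$ too, because multiplication $G_i\times G_j\times G_i\to G_{ij}$ is a quotient map. The generators of the circles lie in $\tM$. They satisfy \eqref{eq:berman} on each isotypic component of $G_{ij}$, hence in $\tM$.
\end{proof}

\section{Reformulation in terms of piecewise continuous currents}\label{sec:currents}

In this section $\rho:\mf k_9\to\tM$ is a tracial representation. We restrict loops to $t=e^{\ii\vartheta}$ with $0\leq\vartheta\leq\pi$. They then take values in the compact form $\mf u=\khor\oplus\mf u^-$ of $\mf e_8$, where $\mf u^-=\ii\phor$, and
\[
\mf k_9=(\khor\otimes\cT^+)\oplus(\mf u^-\otimes\cT^-).
\]
Here $\cT^+$ and $\cT^-$ are the real cosine and sine polynomials. The subspace $\mf u^-\otimes\cT^-$ generates $\mf i$ as a Lie algebra.

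Let $\mathcal O$ be the union of the adjoint orbits of the $\pm x_i$. By \eqref{eq:conj} the set $\rho(\mathcal O)$ is tight. The next lemma turns this into continuity for the supremum norm. Its degree reduction is the one used in quantum signal processing \cite{Haah}.

\begin{lem}\label{lem:qsp}
If $f\in\cT^-$ and $\|f\|_\infty\leq1$, then $\ii h\otimes f$ is the mean of two elements of $\mathcal O$.
\end{lem}

\begin{proof}
Let $(E,h,F)$ be the $\mf{sl}_2$-triple of the coroot $h$, with $\omega(E)=-F$. For a real Laurent polynomial $b$ write $\bar b(t)=b(t^{-1})$. For $\bar a=-a$ put
\[
X(a,b)=h\otimes a+E\otimes b-F\otimes\bar b\in\mf k_9,\qquad \det X(a,b)=b\bar b-a^2 .
\]
The elements $\pm X(0,t^k)$ belong to real roots and lie in $\mathcal O$. Let $G$ be the group generated by the $\exp(r\,\ad\,X(0,t^k))$. We claim that every $X(a,b)$ of determinant $1$ is $G$-conjugate to some $\pm X(0,t^k)$.

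Let $N$ be the largest $|k|$ such that $t^k$ occurs in $a$ or $b$. If $N=0$, then $a=0$ and $b=\pm1$. Let $N\geq1$ and put $b^\pm=\frac12(b\pm\bar b)$. The group generated by $X(0,1)$ fixes $b^+$ and rotates the pair $(a,b^-)$. The coefficient of $t^{2N}$ in the determinant gives $(b^+_N)^2=a_N^2+(b^-_N)^2$. After a rotation we may therefore assume $a_N=b_N=0$, and then $b_{-N}\neq0$. The coefficient of $t^{2N-1}$ now gives $b_{N-1}=0$. Hence $X(a,tb)$ has determinant $1$ and degree at most $N-1$. The map $X(a,b)\mapsto X(a,tb)$ is an automorphism that permutes the $X(0,t^k)$, so it normalises $G$. The claim follows by induction.

Choose $a$ with $a(e^{\ii\vartheta})=\ii f(\vartheta)$. By the Fej\'er--Riesz theorem, $1-f^2=|b(e^{\ii\vartheta})|^2$ for a real polynomial $b$. Then $X(a,\pm b)\in\mathcal O$, and the mean of these two elements is $\ii h\otimes f$.
\end{proof}

\begin{prop}\label{prop:ext}
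There is a countable set $Z\subset(0,\pi)$ with the following property. Let $\cR$ be the algebra of bounded real functions on $(0,\pi)$ that are continuous except at finitely many points, none of them in $Z$. Then there is a tracial representation $\bar\rho:\mf u\otimes\cR\to\tM$, continuous for the supremum norm, such that
\[
\rho=\bar\rho|_{\mf k_9}+\rho_\partial ,
\]
where $\rho_\partial$ is a tracial representation of $\mf k_9/\mf i$ commuting with $\bar\rho$.
\end{prop}

\begin{proof}
For $p\in\mf u^-$ and $f\in\cT^-$ put $P(p,f)=\rho(p\otimes f)$. The $\Spin(16)$-conjugates of $\ii h$ span $\mf u^-$. By lemma~\ref{lem:qsp}, each map $P(p,\cdot)$ is therefore continuous, and it extends to the uniform closure $C_0(0,\pi)$ of $\cT^-$.

For fixed $p$ the operators $P(p,f)$ commute, so we may regard them as random variables. Let $f_1,f_2,\dots$ have disjoint supports and norm at most $1$, and put $\xi_k=P(p,f_k)$. The finite sums $\sum\pm\xi_k$ form a tight set. For independent random signs, the Paley--Zygmund inequality gives $|\sum\pm\xi_k|^2\geq\frac12\sum|\xi_k|^2$ with probability at least $\frac1{12}$. By Fubini's theorem $\sum_k|\xi_k|^2$ is finite almost surely. Thus
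\begin{equation}\label{eq:exh}
P(p,f_k)\to0\quad\text{in measure.}
\end{equation}

For an open set $O\subset(0,\pi)$ let $w(O)$ be the supremum of $d(P(p,f))$, where $p$ runs through a fixed basis and $f\in C_c(O)$ has norm at most $1$. By \eqref{eq:exh}, $w((0,\eta))$ and $w((\pi-\eta,\pi))$ tend to $0$ with $\eta$. Again by \eqref{eq:exh}, for each $\varepsilon>0$ only finitely many points satisfy $w(O)>\varepsilon$ for all their neighbourhoods $O$. Let $Z$ be the union of these finite sets.

For $f\in\cR$ choose cutoffs $\psi_k\in C_c(0,\pi)$ with values in $[0,1]$. We require that $\psi_k$ vanishes near the discontinuities of $f$ and equals $1$ at distance more than $1/k$ from them and from $0,\pi$. Then $P(p,\psi_kf)$ is a Cauchy sequence whose limit does not depend on the cutoffs. Call the limit $P(p,f)$. This extension is linear. It is continuous because the closure of a tight set is tight.

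The following identities hold for $f,f',f''\in\cT^-$ and $g\in\cT^+$:
\begin{align*}
&\textstyle\sum_a[P(p_a,f),P(p_a',f')]=0\qquad\text{if }\sum_a[p_a,p_a']=0,\\
&[P(p,fg),P(p',f')]=[P(p,f),P(p',gf')],\\
&[[P(p,f),P(p',f')],P(p'',f'')]=P([[p,p'],p''],ff'f'').
\end{align*}
Passing first to uniform limits and then to limits of cutoffs extends them to all functions in $\cR$. Define
\[
\bar\rho(p\otimes f)=P(p,f),\qquad \bar\rho([p,p']\otimes f)=[P(p,f),P(p',1)].
\]
The first identity shows that $\bar\rho$ is well defined. The other two, together with the Jacobi identity, show that it is a homomorphism. It is continuous and agrees with $\rho$ on $\mf i$.

For $X\in\mf k_9$ the identity $[\rho(X),\bar\rho(Y)]=\bar\rho([X,Y])$ holds when $Y\in\mf u^-\otimes\cT^-$. The same two limits extend it to $\mf u^-\otimes\cR$, and brackets extend it to $\mf u\otimes\cR$. Hence $\rho_\partial=\rho-\bar\rho|_{\mf k_9}$ commutes with $\bar\rho$ and is a homomorphism. It vanishes on $\mf i$.
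\end{proof}

Step functions now give commuting copies of the compact algebra $\mf u$. Each copy that acts non-trivially carries at least a fixed amount of spin, and the trace limits the total.

\begin{prop}\label{prop:cut}
There are projections $z_m\in M$ that increase to $1$ and commute with $\rho(\mf k_9)$, and constants $C_m$, such that $\|\rho(X)z_m\|\leq C_m\|X\|_\infty$ for all $X\in\mf k_9$.
\end{prop}

\begin{proof}
Choose partitions $\mathcal P_1,\mathcal P_2,\dots$ of $(0,\pi)$ into finitely many intervals with endpoints outside $Z$. We let each refine the previous one and let the mesh tend to $0$. The step functions of $\mathcal P_k$ give a tracial representation of $\bigoplus_{B\in\mathcal P_k}\mf u$. Let $\theta$ be the highest root of $\mf e_8$. On the isotypic component of $\bigotimes_BV_{\lambda_B}$ put
\[
n_B=(\lambda_B|\theta),\qquad N_k=\sum_{B\in\mathcal P_k}n_B .
\]
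This defines an operator $N_k$ affiliated with the centre of the von Neumann algebra generated by these step functions. These algebras increase with $k$, so the $N_k$ commute. A constituent of $V_\lambda\otimes V_{\lambda'}$ has highest weight at most $\lambda+\lambda'$, so $N_k\leq N_{k+1}$.

Consider the self-adjoint operator $H=-\ii\bar\rho(\ii h\otimes1)$, which does not depend on $k$. On an isotypic component, $\tau$ is a multiple of the normalised trace of $\bigotimes_BV_{\lambda_B}$. There $H$ is a sum of independent centred random variables $H_B$ with $|H_B|\leq n_B$. The Casimir eigenvalue on $V_\lambda$ is at least $(\lambda|\lambda)$, so
\[
\mathbb E H_B^2\geq\tfrac{2}{248}(\lambda_B|\lambda_B)\geq c\,n_B^2,\qquad c=\tfrac1{248}.
\]
With $\Sigma=\sum_Bn_B^2\geq N_k$ we get $\mathbb EH^2\geq c\Sigma$ and $\mathbb EH^4\leq3\Sigma^2$. The Paley--Zygmund inequality gives $H^2\geq cN_k/2$ with probability at least $c^2/12$. Summing over the components, we find
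\[
\tau\big(1_{(m,\infty)}(N_k)\big)\leq12c^{-2}\,\tau\big(1_{(cm/2,\infty)}(H^2)\big).
\]
The right-hand side is independent of $k$ and tends to $0$ as $m\to\infty$. Hence the projections $z_m'=\inf_k1_{[0,m]}(N_k)$ increase to $1$.

The infimum may be taken over $k\geq k_0$ for any $k_0$. So $z'_m$ commutes with $\bar\rho(X)$ for every step function $X$ of every $\mathcal P_k$. For these $X$ we also have $\|\bar\rho(X)z_m'\|\leq Cm\|X\|_\infty$ with an absolute constant $C$. Both properties pass to uniform limits, hence to $X\in\mf k_9$. Finally $z_m'$ commutes with $\rho_\partial$. Let $z_m$ be the product of $z_m'$ with the spectral projection of the Casimir operator of $\rho_\partial$ for $[0,m]$.
\end{proof}

\section{Bounded representations and quotients of the basic representation}\label{sec:basic}

The algebra $\mf k_9$ is a perfect equivariant map algebra. By \cite{NSS}, each of its finite-dimensional irreducible complex modules is an evaluation module
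\begin{equation}\label{eq:ev}
V=V_+\otimes V_-\otimes V_1\otimes\dots\otimes V_r .
\end{equation}
Here $V_\pm$ are irreducible $\mf{so}(16)$-modules placed at $t=\pm1$. The $V_j$ are irreducible $\mf e_8$-modules placed at points $t_j\in\CC\setminus\{0,\pm1\}$ with distinct values $s_j=t_j+t_j^{-1}$.

Fix a Cartan subalgebra $\mf t$ of $\mf{so}(16,\CC)$ that comes from a maximal torus of $\Spin(16)$. It is also a Cartan subalgebra of $\mf e_8(\CC)$. The next proof is the usual highest weight argument; compare \cite{JN}.

\begin{lem}\label{lem:fd}
An irreducible representation of $\mf k_9$ by bounded skew-adjoint operators on a Hilbert space is finite-dimensional.
\end{lem}

\begin{proof}
A choice of positive roots gives $\mf k_9\otimes\CC=\mf n^-\oplus\mf t[s]\oplus\mf n^+$. By boundedness the space $\mathcal H$ is a finite orthogonal sum of $\mf t$-weight spaces. Let $\lambda$ be a maximal weight. Suppose $\mathcal H'\subset\mathcal H_\lambda$ is non-zero, closed and $\mf t[s]$-invariant. Then $\mathcal U(\mf n^-)\mathcal H'$ is a submodule, hence dense, and so $\mathcal H'=\mathcal H_\lambda$. Since $\mf t[s]$ is spanned by commuting skew-adjoint operators, $\mathcal H_\lambda$ is a line $\CC\xi$.

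Let $(E,H,F)$ be the triple of a positive root of $\mf{so}(16)$ and put $N=\lambda(H)$. Garland's identity \cite{Garland,CFK} states that $(E\otimes s)^NF^{N+1}\xi=(F\otimes q)\xi$ for a polynomial $q$ of degree exactly $N$. The left-hand side is zero. Applying $E\otimes\CC[s]$ shows that $H\otimes q\,\CC[s]$ annihilates $\xi$.

Let $p$ be the product of these polynomials over all positive roots of $\mf{so}(16)$, and consider the ideal $\mf j=p\,(\mf k_9\otimes\CC)$. The submodule $\mathcal U(\mf n^-)\,\mf j\,\xi$ does not have the weight $\lambda$, so it is zero. Hence the dense submodule $\mathcal U(\mf n^-)\xi$ is a quotient of $\mathcal U(\mf n^-/p\,\mf n^-)$. It has finitely many weights, each of finite multiplicity.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
The first assertion is proposition~\ref{prop:cut}. Let $\chi$ be extreme and take $\rho$ and the factor $M$ from lemma~\ref{lem:char}. The projections $z_m$ are central, so one of them equals $1$. By lemma~\ref{lem:fd} the $C^*$-algebra generated by $\rho$ is of type I. Therefore $M$ is a matrix algebra, and $\rho$ is of the form \eqref{eq:ev}. Suppose some non-trivial $V_j$ had $s_j\notin[-2,2]$. There are polynomials in $s$ that equal $1$ at $s_j$, vanish at the other evaluation points and are arbitrarily small on $[-2,2]$. This contradicts the estimate in proposition~\ref{prop:cut}. Conversely, the modules in the theorem are unitary and irreducible, so their normalised traces are extreme.
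\end{proof}

Now let $n\geq10$ and let $L\subset\mf g(E_n)\otimes\CC$ be the $\mf e_9$-module generated by $v_0=f_{-1}$. It is integrable with highest weight $\Lambda_0$, so it is the basic representation. The Iwasawa decomposition of $\mf e_9$ gives $L=\mathcal U(\mf k_9)v_0$. The map
\begin{equation}\label{eq:iota}
\iota:L\to\mf k(E_n)\otimes\CC,\qquad \iota(u)=u+\omega(u),
\end{equation}
commutes with $\mf k_9$ and sends $v_0$ to $-x_{-1}$.

K\"onig \cite{Koenig} determined the quotients of $L$ that are supported at $t=\pm1$. We need to exclude all other points. The argument is a form of the integrability condition for conformal blocks \cite{TUY}.

\begin{prop}\label{prop:level}
If a finite-dimensional irreducible $\mf k_9$-module is a quotient of $L$, then $\mf i$ acts trivially on it.
\end{prop}

\begin{proof}
Let $\phi:L\to V$ be the quotient map, with $V$ as in \eqref{eq:ev}. Let $E\in\mf{so}(16,\CC)$ be a root vector for $\mf t$, and put $E_k=E\otimes t^k$. These operators commute on $L$. The vertex operator realisation \cite{FK} gives $E(z)^2=0$ on $L$, where $E(z)=\sum_kE_{-k}z^k$.

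Fix $u\in L$ and choose $N$ with $E_ku=0$ for $k>N$. On the space generated from $u$ by the $E_k$ we have $E(z)=J(z)+D(z)$, where
\[
J(z)=E_0+\sum_{k\geq1}(E_k+E_{-k})z^k,\qquad D(z)=\sum_{k=1}^NE_k(z^{-k}-z^k).
\]
The coefficients of $J(z)$ lie in $\mf k_9\otimes\CC$. Applying $\phi$ to $E(z)^2u=0$ therefore gives
\begin{equation}\label{eq:pole}
J(z)^2\phi(u)+2J(z)\,\phi(D(z)u)+\phi(D(z)^2u)=0 .
\end{equation}
On $V$ the series $J(z)$ is the expansion of the rational function
\[
\sum_j\frac{1-z^2}{1-s_jz+z^2}\,E^{(j)} ,
\]
where the sum runs over all factors of \eqref{eq:ev} and $E^{(j)}$ acts on the $j$-th factor. At a point $z=t_j\neq\pm1$ it has a simple pole whose residue is a non-zero multiple of $E^{(j)}$. The other expressions in \eqref{eq:pole} are Laurent polynomials. The double pole at $t_j$ thus gives $(E^{(j)})^2\phi(u)=0$.

Since $u$ was arbitrary, $E^2=0$ on $V_j$. All roots of $\mf e_8$ are conjugate, so the highest weight $\lambda$ of $V_j$ satisfies $(\lambda|\theta)\leq1$. Every coefficient of $\theta$ in the simple roots of $\mf e_8$ is at least $2$. Hence $\lambda=0$.
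\end{proof}

\begin{cor}\label{cor:hilb}
Let $\mf k_9$ act by bounded skew-adjoint operators on a Hilbert space $\mathcal H$, and let $\phi:L\to\mathcal H$ be a module homomorphism. Then $y\,\phi(v_0)=0$.
\end{cor}

\begin{proof}
Let $\mathcal A$ be the unital $C^*$-algebra generated by the representation. The states of $\mathcal A$ that vanish on $a^*a$ for every $a\in\mathcal U(\mf k_9\otimes\CC)$ with $av_0=0$ form a weak$^*$ closed face. An extreme point of this face is a pure state. Its GNS representation is finite-dimensional by lemma~\ref{lem:fd}, and it is a quotient of $L$. By proposition~\ref{prop:level} the state vanishes on $y^*y$. By the Krein--Milman theorem the whole face does. If $\phi(v_0)\neq0$, its vector state belongs to the face.
\end{proof}

\section{Character rigidity for $\mf k(E_n)$}\label{sec:En}

Throughout this section $n\geq10$.

\subsection{Square integrability of the hyperbolic generator}

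Let $\rho:\mf k(E_n)\to\tM$ be a tracial representation. We would like to apply corollary~\ref{cor:hilb} to the vector $\rho(x_{-1})$, but this operator need not lie in $L^2(M,\tau)$. The growth of the representations of $\mf{so}(10)$ removes the difficulty.

\begin{lem}\label{lem:L2}
Let $z\in M$ be a projection that commutes with $\rho(\mf k_9)$ and on which $\rho(\mf k_9)$ is bounded. Then $\rho(x_{-1})z\in L^2(M,\tau)$.
\end{lem}

\begin{proof}
The nodes $0,\dots,7$ generate $\mf{so}(9)$, and together with node $-1$ they generate $\mf{so}(10)$. We have $z\leq q$, where $q$ is a finite sum of isotypic projections for $\mf{so}(9)$. Let $V_\lambda$ be the irreducible $\mf{so}(10)$-module of highest weight $\lambda_1\geq\dots\geq|\lambda_5|$. Its restriction to $\mf{so}(9)$ is multiplicity free, so the rank of $q$ on $V_\lambda$ is at most a constant $C$ independent of $\lambda$. The operator $x_{-1}$ has norm $\lambda_1$ on $V_\lambda$. All factors in Weyl's dimension formula are at least $1$, and two of them are at least $\lambda_1/7$. So $\dim V_\lambda\geq\lambda_1^2/49$, and by lemma~\ref{lem:aff}
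\[
\|\rho(x_{-1})q\|_2^2\leq\sum_\lambda\tau(p_\lambda)\,\frac{C\lambda_1^2}{\dim V_\lambda}\leq49\,C .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:y}
Every tracial representation of $\mf k(E_n)$ annihilates $y$.
\end{prop}

\begin{proof}
Let $z=z_m$ be given by proposition~\ref{prop:cut}. The algebra $\mf k_9$ acts on the Hilbert space $zL^2(M,\tau)z$ by commutators, and these are bounded skew-adjoint operators. The map $u\mapsto z\rho(\iota(u))z$ is a module homomorphism from $L$ to $z\tM z$. By lemma~\ref{lem:L2} it sends $v_0$, and hence all of $L$, into that Hilbert space. Corollary~\ref{cor:hilb} gives $z\rho([y,x_{-1}])z=0$. Letting $m\to\infty$ we obtain $\rho([y,x_{-1}])=0$.

The vector $h\otimes t\in\mf g_\delta$ is annihilated by $f_{-1}$ and has $h_{-1}$-weight $-1$. It lies in a doublet for this $\mf{sl}_2$, and so does its image under $\omega$. Hence $y=-[x_{-1},[x_{-1},y]]$, and $\rho(y)=0$.
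\end{proof}

\subsection{A presentation of the spin-$\frac12$ quotient}

\begin{prop}\label{prop:pres}
The kernel of $\mf k(E_n)\to\mf s_n$ is the ideal generated by $y$.
\end{prop}

\begin{proof}
Let $\mf q$ be the quotient by that ideal, and let $\mf q_\alpha$ be the image of $\mf k_\alpha$. The spin-$\frac12$ representation is tracial, so proposition~\ref{prop:y} gives a surjection $\mf q\to\mf s_n$.

\emph{Roots.} Deleting node $7$ leaves $D_m$ with $m=n-1$. Choose an orthonormal basis $\epsilon_1,\dots,\epsilon_m$ of its span with
\[
\alpha_6=-\epsilon_1-\epsilon_2,\qquad\alpha_8=\epsilon_1-\epsilon_2,\qquad\alpha_j=\epsilon_{7-j}-\epsilon_{8-j}\quad(j\leq5).
\]
Then $(\alpha_7|\epsilon_a)=\frac12$ for all $a$. The $W(D_m)$-orbit of $\alpha_7$ consists of the roots $\sigma_S=\alpha_7-\sum_{a\in S}\epsilon_a$, where $S\subset\{1,\dots,m\}$ has even size. They satisfy
\[
(\sigma_S|\sigma_{S'})=2-\tfrac12|S\triangle S'| .
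\]
Put $\mf m_S=\mf q_{\sigma_S}$ and $\mf m=\sum_S\mf m_S$. Let $\mf l$ be the subalgebra of all $X\in\mf q$ with $[X,\mf m]\subset\mf m$. By \eqref{eq:rule} it contains $\mf q_\nu$ for every root $\nu$ of $D_m$.

For $|T|=6$ and $U$ disjoint from $T$ put
\[
\beta_{T,U}=2\alpha_7-\sum_{a\in T}\epsilon_a-2\sum_{a\in U}\epsilon_a .
\]
This is the real root $\sigma_S+\sigma_{S\triangle T}$ for any even $S$ with $S\setminus T=U$. We claim that $\mf q_{\beta_{T,U}}$ depends only on $T$ and the parity of $|U|$. It suffices to compare $U$ with $U\triangle\{a,b\}$. Using $W(D_m)$ we may take $T=\{1,\dots,6\}$, $U=\emptyset$ and $\{a,b\}=\{7,8\}$. The two roots are then $\delta\pm\nu$, where $\delta=2\alpha_7-\epsilon_1-\dots-\epsilon_8$ is the null root of $E_9$ and $\nu=\epsilon_7+\epsilon_8$. The generators of $\mf k_{\nu+\delta}$ and $\mf k_{\nu-\delta}$ take the same values at $t=\pm1$, so they agree modulo $\mf i$. This proves the claim.

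Write $\mf b_{T,r}$ for this space, where $r\equiv|U|\bmod2$. We have $(\beta_{T,U}|\sigma_S)=1-|(S\setminus T)\triangle U|$. Within its parity class we can choose $U$ so that this number is $1$ or $0$. Then \eqref{eq:rule} gives
\begin{equation}\label{eq:b}
[\mf b_{T,r},\mf m_S]=\begin{cases}\mf m_{S\triangle T}&\text{if }|S\cap T|\equiv r\bmod 2,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular $\mf b_{T,r}\subset\mf l$.

\emph{Closure.} We show $[\mf m_S,\mf m_{S'}]\subset\mf l$ by induction on the size of $D=S\triangle S'$. For $|D|=0,2,4,6$ the bracket is respectively $0$, some $\mf q_\nu$, $0$ and some $\mf b_{D,r}$.

Let $8\leq|D|<m$. Choose $T$ with $|T\cap D|=5$, and let $\mf b=\mf b_{T,r}$ with $r\equiv|S'\cap T|$. By \eqref{eq:b} we have $[\mf b,\mf m_S]=0$ and $\mf m_{S'}=[\mf b,\mf m_{S'\triangle T}]$. Hence
\[
[\mf m_S,\mf m_{S'}]=[\mf b,[\mf m_S,\mf m_{S'\triangle T}]] .
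\]
This lies in $\mf l$ because $|D\triangle T|=|D|-4$.

Finally let $|D|=m$ and $X\in[\mf m_S,\mf m_{S'}]$. For $R\neq S,S'$ the Jacobi identity and the previous cases give $[X,\mf m_R]\subset\mf m$. For $R\in\{S,S'\}$ write $\mf m_R=[\mf b,\mf m_{R\triangle T}]$ with a suitable $\mf b=\mf b_{T,r}$. The previous cases give $[X,\mf b]\subset\mf l$, and $[X,\mf m_{R\triangle T}]\subset\mf m$. Thus $X\in\mf l$.

It follows that $\mf m+[\mf m,\mf m]$ is a subalgebra. It contains every generator $x_i$, because each root of $D_m$ is a difference of two roots $\sigma_S$. So it equals $\mf q$.

\emph{Injectivity.} Let $Q$ be the root lattice. The map $\mf k\to\mathcal C(E_n)$ is graded by $Q/2Q$. It is non-zero on $\mf k_\alpha$ for every real root $\alpha$, since its kernel is invariant under $K(E_n)$. The $\sigma_S$ are distinct modulo $2Q$, so $\mf m$ injects into $\mf s_n$. The images of $\mf m$ and $[\mf m,\mf m]$ are odd and even, respectively, in $\gamma_7$. The kernel $\mf j$ of $\mf q\to\mf s_n$ therefore lies in $[\mf m,\mf m]$, and $[\mf j,\mf m]\subset\mf j\cap\mf m=0$. Hence $\mf q$ is a central extension of the semisimple algebra $\mf s_n$. It is perfect by \eqref{eq:berman}, so $\mf j=0$.
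\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}(i)]
The first assertion follows from propositions~\ref{prop:y} and~\ref{prop:pres}. Let $\chi$ be a continuous character and take $\rho$ and $U$ from lemma~\ref{lem:char}. By lemma~\ref{lem:aff}, $\rho$ integrates to $S_n$. The pull-back of this representation to $\Spin(E_n)$ agrees with $U$ on the generating circles. So $\chi$ has the stated form with $c_\lambda=\tau(p_\lambda)$. Conversely, each function of that form is a continuous character.
\end{proof}

\begin{rem}
The theorem also constrains approximate matrix models. Let $a_i^{(k)}$ be skew-Hermitian matrices of size $d_k$ with $\sup_kd_k^{-1}\mathrm{Tr}\,|a_i^{(k)}|^2<\infty$. Suppose that the left-hand sides of the relations \eqref{eq:berman} for $E_n$ tend to $0$ in measure. Along any free ultrafilter these tight sequences define a tracial representation in the ultraproduct of the matrix algebras. Hence every Lie polynomial that vanishes in $\mf s_n$ tends to $0$ in measure.
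\end{rem}

\section{The remaining Cartan matrices}\label{sec:other}

For $E_9$, theorem~\ref{thm:A}(ii) holds because the evaluations on the unit circle separate points. In all other cases we construct a representation over the group von Neumann algebra of a right-angled Coxeter group. The construction is modelled on the fine $K$-types of Vogan \cite{Vogan} and on the full heaps of Green \cite{Green}.

A \emph{cover} of $A$ is a finite connected graph $\Gamma$ whose vertices are partitioned into non-empty independent sets $C_i$, such that each vertex in $C_j$ has exactly $|a_{ij}|$ neighbours in $C_i$ for $i\neq j$. Such simply laced covers are also used in \cite{HKL}.

\begin{lem}\label{lem:cover}
Suppose $A$ is not of finite type and not equal to any $E_n$. Then $A$ has a cover with an induced subgraph of type $A_l^{(1)}$ $(l\geq2)$, $D_l^{(1)}$, $E_6^{(1)}$ or $E_7^{(1)}$.
\end{lem}

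\begin{proof}
Since $A$ is symmetrisable, we can choose large sets $C_i$ with $|C_j|a_{ij}=|C_i|a_{ji}$. Join each $C_i$ and $C_j$ by a biregular bipartite graph of the required degrees, and take a connected component $\Gamma$.

If $\Gamma$ has none of the listed subgraphs, it is a tree of type $A_l$, $D_l$ or $E_l$. It is not of finite type. Indeed, its quadratic form restricts on functions constant on the $C_i$ to a symmetrisation of $A$. So $\Gamma=E_l$ with $l\geq9$.

Vertices in the same set $C_i$ have the same degree, so the branch vertex forms a set by itself. By induction, vertices in the same set have the same distance from the branch vertex and the same distance from the end of their arm. The three arms have different lengths. Hence every $C_i$ is a single vertex and $A=E_l$, which was excluded.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}(ii)]
Take $\Gamma$ from lemma~\ref{lem:cover}. In $\mathcal C(\Gamma)\otimes\mathcal C(\Gamma)$ put
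\[
X_a=\tfrac12(\gamma_a\otimes1+1\otimes\gamma_a),\qquad m_a=\gamma_a\otimes\gamma_a .
\]
The $m_a$ are commuting involutions with linearly independent products, so every pattern of eigenvalues occurs. We have $X_a^2=-\frac12(1-m_a)$ and $X_am_a=-X_a$. For adjacent $a,b$ the elements $m_a$ and $X_b$ anticommute, which gives
\[
X_aX_bX_a=0,\qquad X_a^2X_b+X_bX_a^2=-X_b .
\]
For non-adjacent $a,b$ the element $X_b$ commutes with $X_a$ and $m_a$.

Let $\mathcal W$ be the right-angled Coxeter group with generators $g_a$, in which $g_a$ and $g_b$ commute when $a,b$ are not adjacent. By the identities above, the skew-adjoint elements $Y_a=X_a\otimes g_a$ satisfy \eqref{eq:berman} for the graph $\Gamma$. Put $\rho(x_i)=\sum_{a\in C_i}Y_a$. For $b\in C_j$ the commuting operators $\ad\,Y_a$ with $a\in C_i$ annihilate $Y_b$, except for $|a_{ij}|$ of them, which square to $-1$ on it. So the $\rho(x_i)$ satisfy \eqref{eq:berman} for $A$. They define a tracial representation in a matrix algebra over the von Neumann algebra of $\mathcal W$.

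Let $\Gamma_0\subset\Gamma$ be the affine subgraph. Let $\bar\alpha_a$, $a\in\Gamma_0$, be the images of its simple roots in the underlying finite root system. That root system has a non-zero minuscule weight $\mu$. For every Weyl conjugate $\mu'$ of $\mu$, the numbers $(\mu'|\bar\alpha_a)$ lie in $\{0,\pm1\}$, are not all zero, and satisfy a linear relation with positive coefficients. So one of them is $1$. We can therefore choose an infinite word $a_1a_2\dots$ with
\[
\mu_0=\mu,\qquad(\mu_{k-1}|\bar\alpha_{a_k})=1,\qquad\mu_k=\mu_{k-1}-\bar\alpha_{a_k}.
\]
Between two consecutive occurrences of a letter, exactly two of its neighbours occur. By Tits' solution of the word problem \cite{Davis}, the element $w_N=g_{a_N}\cdots g_{a_1}$ has length $N$, and all its expressions of length $N$ differ by commutations.

Choose $\xi\neq0$ with $m_a\xi=(-1)^{(\mu|\bar\alpha_a)}\xi$ for $a\in\Gamma_0$. By induction, $X_{a_N}\cdots X_{a_1}\xi$ is non-zero and has the eigenvalues given in the same way by $\mu_N$. Let $a_k\in C_{i_k}$. The coefficient of $w_N$ in $\rho(x_{i_N})\cdots\rho(x_{i_1})$ is a positive multiple of $X_{a_N}\cdots X_{a_1}$, so it is non-zero. Hence $\rho(\mf k)$ generates an infinite-dimensional associative algebra.

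Suppose $\rho(\mf k)$ were finite-dimensional. The trace form is definite on it, so it is the sum of a compact semisimple algebra and its centre. The first summand acts boundedly and generates a finite-dimensional associative algebra. Each $\rho(x_i)$ has finite spectrum, and therefore so does its central component. These components span the centre. The associative algebra would then be finite-dimensional, a contradiction.
\end{proof}

\section{The bi-invariant distance vanishes in indefinite type}\label{sec:dist}

Let $A$ be indecomposable, symmetrisable and of indefinite type. The contravariant Hermitian form of $\mf g\otimes\CC$ is positive definite on the sum of the root spaces \cite[thm.~11.7]{Kac}. On $\mf k$ it is the negative of the invariant form. Let $\widehat{\mf k}$ be the completion of $\mf k$.

We use only paths of the form $\gamma(r)=\prod_{k=1}^N\exp(\phi_k(r)x_{i_k})$ with smooth functions $\phi_k$ on $[0,1]$. Admitting more paths can only decrease distances. The two velocities $\gamma^{-1}\dot\gamma$ and $\dot\gamma\gamma^{-1}$ have the same norm and stay in a finite-dimensional subspace of $\mf k$. Let $\ell(g)$ be the infimum of the lengths of paths from $1$ to $g$. Then $\ell$ is subadditive and invariant under conjugation and inversion. Let $\mathcal K_\varepsilon$ be the convex hull of the operators $\Ad(g)$ with $\ell(g)\leq\varepsilon$. It is closed under taking adjoints.

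\begin{lem}\label{lem:one}
For $u\in\mf k_\alpha$ and $\varepsilon>0$ there is $T\in\mathcal K_\varepsilon$ with $\|Tu\|\leq\varepsilon$.
\end{lem}

\begin{proof}
Let $\alpha>0$. By \cite[thm.~4.3]{Kac} there is $H=\sum c_ih_i$ with all $c_i>0$ and all $\alpha_j(H)<0$. Every positive root is negative on $H$, hence on some $h_i$, so its height can be raised by a simple reflection. Thus $(w\alpha)(H)$ is unbounded as $w$ ranges over the Weyl group. It follows that there are real roots $\beta$ for which $m=|\alpha(\beta^\vee)|$ is arbitrarily large.

Let $x_\beta\in\mf k_\beta$ be conjugate to a generator $x_i$, and write $u=u_++u_-$ with $u_\pm\in\mf g_{\pm\alpha}$. For $m>2$ the $SU(2)$-modules generated by $u_\pm$ under the subgroup of $\beta$ lie in the sum of the root spaces. They are unitary, and all their constituents have dimension at least $m+1$. Since $u_\pm$ are weight vectors, Schur orthogonality in Euler angles gives
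\[
\int_0^{\pi/2}\big|\langle e^{r\,\ad\,x_\beta}u_\pm,u_\pm\rangle\big|^2\sin2r\,dr\leq\frac{\|u_\pm\|^4}{m+1}.
\]
Fix $0<\eta\leq\pi/2$ with $\eta\|x_i\|\leq\varepsilon$ for all $i$, and put $T=\eta^{-1}\int_0^\eta e^{r\,\ad\,x_\beta}dr$. Then
\[
\|Tu_\pm\|^2\leq\frac2\eta\int_0^\eta\big|\langle e^{r\,\ad\,x_\beta}u_\pm,u_\pm\rangle\big|\,dr\longrightarrow0\qquad(m\to\infty).
\]
For large $m$, a Riemann sum for $T$ has the required properties.
\end{proof}

\begin{prop}\label{prop:all}
For every finite-dimensional subspace $F\subset\mf k$ and every $\varepsilon>0$ there is $T\in\mathcal K_\varepsilon$ with $\|T|_F\|\leq\varepsilon$.
\end{prop}

\begin{proof}
Let $b\in\widehat{\mf k}^{\,N}$ list an orthonormal basis of $F$. Let $D_\varepsilon$ be the closure of $\mathcal K_\varepsilon b$, and let $D=\bigcap_\varepsilon D_\varepsilon$. This closed convex set contains $b$, so it has a unique element $c=(c_1,\dots,c_N)$ of least norm.

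Let $u\in\mf k_\alpha$. By lemma~\ref{lem:one} there are $T_k\in\mathcal K_{1/k}$ with $T_k^*u\to0$. Since $T_kc\in D_{2/k}$, every weak cluster point of this sequence lies in $D$. Its norm is at most $\|c\|$, so it equals $c$. Hence $\langle c_j,u\rangle=\lim_k\langle c_j,T_k^*u\rangle=0$. The spaces $\mf k_\alpha$ span $\mf k$, so $c=0$. Therefore $0\in D_\varepsilon$ for every $\varepsilon$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:C}]
Let $\gamma$ be a path of length $l$ from $1$ to $k$, and put $a=\gamma^{-1}\dot\gamma$ and $b=\dot\gamma\gamma^{-1}$. For $g\in K(A)$ the path $\gamma\cdot g\gamma g^{-1}$ has speed $\|a+\Ad(g)b\|$. Apply proposition~\ref{prop:all} to a space containing all values of $b$, and write $T=\sum_j\lambda_j\Ad(g_j)$ with $\ell(g_j)\leq\varepsilon$. At each time,
\[
\sum_j\lambda_j\|a+\Ad(g_j)b\|\leq\big(2\|a\|^2+2\langle a,Tb\rangle\big)^{1/2}\leq\sqrt{2+2\varepsilon}\,\|a\| .
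\]
So for some $j$ the path has length at most $\sqrt{2+2\varepsilon}\,l$. Its endpoint $kg_jkg_j^{-1}$ is within distance $2\varepsilon$ of $k^2$. Letting $\varepsilon\to0$ and $l\to\ell(k)$, we obtain
\[
\ell(k^2)\leq\sqrt2\,\ell(k)\qquad\text{for all }k\in K(A).
\]
It follows that
\[
\ell(\exp rx_i)\leq2^{j/2}\,\ell(\exp2^{-j}rx_i)\leq2^{-j/2}|r|\,\|x_i\|
\]
for every $j$. Thus $\ell$ vanishes on the generating circles, and hence on $K(A)$.
\end{proof}

\end{document}
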